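\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qed}{\hfill\rule{0.2cm}{0.2cm}\vspace{3mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{\Large\bf A short proof that PSPACE has 2-round\\
quantum interactive proof systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Watrous's theorem that PSPACE has 2-round quantum
interactive proof systems with exponentially small one-sided error.
The prover supplies superpositions of classical transcripts, and must then
predict a Hadamard-basis measurement of one randomly chosen coin in each.
The proof uses only the statement that PSPACE has classical public-coin
interactive proofs.
Soundness, including the reduction of the error, follows from one telescoping
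sum and one application of the Cauchy--Schwarz inequality.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

A few quantum messages can replace a long classical conversation.
Classical interactive proof systems, which originate with Goldwasser, Micali,
and Rackoff \cite{GMR89} and Babai \cite{Babai85}, exist for every language in
PSPACE if polynomially many rounds are allowed \cite{LFKN92,Shamir92}.
With a constant number of rounds they exist only for languages in
$\mathrm{AM}\subseteq\Pi_2^p$ \cite{Babai85,GS86}.
Watrous \cite{Watrous99} defined quantum interactive proof systems and showed
that two rounds of these are enough for PSPACE.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}
\label{thm:main}
For every language $L$ in PSPACE and every positive integer-valued polynomial
$q$, there is a 2-round quantum interactive proof system for $L$ with
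one-sided error at most $2^{-q(|x|)}$ on input $x$.
Only three messages are sent.
\end{theorem}

We know of three earlier routes to this theorem, all starting from the
classical protocol for PSPACE.
Watrous works inside Shen's version of that protocol \cite{Shen92}.
He uses four of its algebraic properties to locate the round in which a
cheating prover passes from wrong polynomials to a correct one, and then
estimates the effect of this switch on a uniformity test by analyzing several
conditional distributions.
Kitaev and Watrous \cite{KW00}, and later Kempe, Kobayashi, Matsumoto, and
Vidick \cite{KKMV09}, parallelize arbitrary quantum proof systems.
Their transformations leave an error of $1-1/\mathrm{poly}$, which is reduced
by a separate parallel repetition theorem, proved from the multiplicativity of
the diamond norm or from semidefinite programming duality (see \cite{VW16}).
Very recently Liu \cite{Liu26} proved the stronger result that two
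\emph{messages} suffice.
He builds a sampler from a specially prepared sum-check protocol, gives a proof
system for testing whether the sampler's output can be made uniform, and again
finishes by parallel repetition.
The proof below uses no property of the classical protocol beyond its
completeness and soundness, no facts about fidelity, and no repetition theorem.

The idea is as follows.
Suppose we simply ask the prover for an accepting transcript of a classical
public-coin protocol.
This proves nothing, because the prover has chosen the coins.
What we need to know is that each coin is fair, given the part of the transcript
that precedes it, and this can be tested if the transcript arrives in
superposition.
The verifier picks a coin, keeps the transcript up to and including that coin,
returns the rest, and asks the prover to predict a measurement of the coin in
the Hadamard basis.
An honest prover always can.
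But if the coin is 1 with probability $a$ given what precedes it, no prediction
is right with probability above $\frac12+\sqrt{a(1-a)}$, which is less than 1
unless $a=\frac12$.
Now, for an input outside the language, the value of the classical game climbs
from at most $\frac12$ to 1 along every accepting transcript, and only coins can
raise it.
So the coins must be biased in the direction of increasing value.
We turn the changes in value into weights for the Cauchy--Schwarz inequality.
Since weights can be multiplied, the same calculation handles many transcripts
at once and gives exponentially small error directly.

The outline of the protocol (superposed transcripts, a random cut in each, the
return of what follows the cut, and a Hadamard test) is due to Watrous
\cite{Watrous99}.
What is new, to our knowledge, is the reduction of the test to one qubit and a
one-bit answer per transcript, together with its analysis by weights taken from
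the value of the game.
The tools have familiar relatives.
Weighted Cauchy--Schwarz is the commutative case of Alberti's bound on the
fidelity \cite{Alberti83}, multiplying weights corresponds to tensoring dual
solutions in proofs of parallel repetition \cite{VW16}, and following the value
of a game along a transcript is standard in the study of coin flipping
\cite{CI93}.
No result from these works is needed here.

Section~\ref{sec:definition} recalls the model,
Section~\ref{sec:protocol} contains the protocol and the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} closes with two
questions.


\section{Definition of quantum interactive proof systems}
\label{sec:definition}

We use the model of \cite{Watrous99}.
There are three groups of qubits, all initially $\ket{0}$: the verifier's
private qubits, the message qubits, and the prover's private qubits.
On input $x$, a 2-round interaction applies unitary circuits
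\[
V(x,0),\quad P(x,1),\quad V(x,1),\quad P(x,2),\quad V(x,2)
\]
in this order, each acting on the message qubits and the private qubits of its
owner.
The verifier accepts if a designated private qubit is then measured to be 1.
The verifier's circuits must be computable from $x$ in polynomial time; ours
consist of Hadamard gates and classical reversible gates (NOT and Toffoli).
The prover's circuits are arbitrary.

The verifier is a proof system for $L$ with \emph{one-sided error} $\epsilon$ if
some prover makes it accept with probability 1 whenever $x\in L$, and no prover
makes it accept with probability more than $\epsilon$ when $x\notin L$.
Our $V(x,0)$ will be empty, so there are three messages, of which the prover
sends the first.
As usual, we describe both parties as if they could make measurements.
A measurement is carried out by copying its outcome to fresh private qubits that
are afterwards used only as controls, and an early rejection is recorded and
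takes effect at the end.


\section{2-round quantum interactive proof systems for PSPACE}
\label{sec:protocol}

Fix a language $L$ in PSPACE, a polynomial $q$, and an input $x$.

\subsection{A classical protocol for PSPACE}
\label{sec:classical}

The only result we import is the following classical theorem.

\begin{theorem}[\cite{LFKN92,Shamir92,Shen92}]
\label{thm:classical}
Every language $L$ in PSPACE has a classical interactive proof system, with
polynomially many messages of polynomial length, in which the verifier's
messages are uniformly random bit strings and its verdict is a polynomial-time
predicate of the input and the transcript.
If $x\in L$, some prover is accepted with probability $1$.
If $x\notin L$, every prover is accepted with probability at most $1/2$.
\end{theorem}

\noindent
(For challenges that are exactly uniform bit strings, run Shen's protocol over a
field of characteristic two.)

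Pad the messages to lengths fixed in advance, and regard a transcript as a
string $t\in\{0,1\}^{\ell}$ written one bit at a time.
Let $J\subseteq\{1,\ldots,\ell\}$ be the set of positions written by the
verifier, which we call \emph{coins}, and let $N=|J|$.
By appending coins that the verdict ignores, we may assume that $N$ is a power
of two.
Let $A\subseteq\{0,1\}^{\ell}$ be the set of accepting transcripts, and write
$t[j]$ for the prefix of $t$ of length $j$.

The \emph{value} $v(p)\in[0,1]$ of a prefix $p$ is the largest probability of
acceptance that a classical prover can achieve once $p$ has been written.
Thus a complete transcript has value 1 if it is in $A$ and value 0 otherwise,
and for $|p|<\ell$,
\begin{equation}
\label{eq:value}
v(p)\:=\:
\begin{cases}
\frac12\bigl(v(p0)+v(p1)\bigr) & \text{if } |p|+1\in J,\\[1mm]
\max\{v(p0),v(p1)\} & \text{otherwise.}
\end{cases}
\end{equation}
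By Theorem~\ref{thm:classical}, the empty prefix has value 1 if $x\in L$, and
value at most $1/2$ if $x\notin L$.
The quantum verifier never has to compute $v$.


\subsection{Quantum verifier's protocol}

Set $m=8N^2q(|x|)$.
The verifier acts as in Figure~\ref{fig:protocol}.

\begin{figure}[!ht]
\hrule\vspace{1mm}
\begin{enumerate}
\item Receive registers $\mathbf T_1,\ldots,\mathbf T_m$ of $\ell$ qubits each.
  Measure the single bit that says whether all of them contain strings in $A$,
  and reject if they do not.
\item Choose $u=(u_1,\ldots,u_m)\in J^m$ uniformly at random.
  Keep the first $u_i$ qubits of each $\mathbf T_i$ (its \emph{head}).
  Send the remaining qubits (its \emph{tail}) to the prover, along with $u$.
\item Receive $m$ qubits and measure them, obtaining a prediction
  $s\in\{0,1\}^m$.
\item Apply a Hadamard gate to the last qubit of each head, and measure these
  $m$ qubits.
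  Accept if and only if the outcome is $s$.
\end{enumerate}
\vspace{1mm}\hrule
\caption{The quantum verifier for $L$.}
\label{fig:protocol}
\end{figure}

Steps 1 and 2 form $V(x,1)$, and steps 3 and 4 form $V(x,2)$.
The bit in step 1 is computed reversibly and the workspace is erased, so that a
superposition of strings in $A^m$ is left unchanged.
Since $N$ is a power of two, $u$ can be sampled exactly with Hadamard gates.
Qubits whose positions depend on $u$ are moved to fixed locations by controlled
swaps.
Hence the verifier is implemented exactly by circuits computable in polynomial
time.


\subsection{Proof of correctness}

We begin with completeness.
Let $x\in L$, fix a deterministic classical strategy that always wins, and let
$S\subseteq A$ consist of the $2^N$ transcripts it produces, one for each
sequence of coins.
The honest prover treats the $m$ registers independently.
For each one it prepares
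\[
2^{-N/2}\sum_{t\in S}\ket{t}\ket{t},
\]
sends the first half, and keeps the second as a copy.
Step 1 is passed with certainty.

On receiving $u_i$ and the tail, the prover measures the first $u_i-1$ bits of
its copy and obtains a prefix $p$.
The next position is a coin, so equally many strings in $S$ begin with $p0$ and
with $p1$.
The state is therefore
\[
\ket{p}\,\frac{\ket{0}\ket{\phi_0}+\ket{1}\ket{\phi_1}}{\sqrt2},
\]
where $\ket{\phi_c}$ is the unit vector proportional to
$\sum_{y:\,pcy\in S}\ket{y}\ket{pcy}$.
The vectors $\ket{\phi_0}$ and $\ket{\phi_1}$ describe qubits held by the
prover, and they are orthogonal because the copy contains $c$.
The Hadamard gate of step 4 turns this state into
\[
\ket{p}\,\frac{\ket{0}\ket{\phi_+}+\ket{1}\ket{\phi_-}}{\sqrt2},
\qquad\text{where}\quad
\ket{\phi_\pm}=\frac{\ket{\phi_0}\pm\ket{\phi_1}}{\sqrt2}.
\]
The prover performs a measurement that distinguishes the orthogonal vectors
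$\ket{\phi_+}$ and $\ket{\phi_-}$, and answers $s_i=0$ or $s_i=1$ accordingly.
This measurement commutes with the verifier's gate, so the prediction is always
right and the verifier accepts with probability 1.

We turn to soundness.
Let $x\notin L$ and fix any prover.
The part of the state that passes step 1 has the form
\[
\sum_{t=(t_1,\ldots,t_m)\in A^m}\ket{t}\ket{\psi_t}.
\]
Put $\mu(t)=\|\psi_t\|^2$.
Then $\sum_t\mu(t)\le1$, and $\mu$ does not depend on $u$, which has not yet
been chosen.

Now fix $u$.
Write the contents of the $i$th head as $p_ic_i$, where $c_i$ is its last bit,
and let $p=(p_1,\ldots,p_m)$ and $c=(c_1,\ldots,c_m)$.
When the prover has answered, the vector above has become
\[
\sum_{p,c,s}\ket{p,c}\ket{s}\ket{\phi_{p,c,s}}
\]
for some unnormalized vectors $\phi_{p,c,s}$.
The change is made by a unitary operator that does not act on the heads, so it
preserves the norm of the component belonging to each $(p,c)$:
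\begin{equation}
\label{eq:heads}
\sum_s\|\phi_{p,c,s}\|^2
\:=\:\sum_{\substack{t\in A^m\\ t_i[u_i]\,=\,p_ic_i\text{ for all }i}}\mu(t).
\end{equation}
The probability of acceptance, given $u$, is
\begin{equation}
\label{eq:accept}
\Pr[\text{accept}\mid u]\:=\:
\sum_{p,s}2^{-m}\Bigl\|\sum_{c}(-1)^{s\cdot c}\,\phi_{p,c,s}\Bigr\|^2.
\end{equation}
We bound this using weights that favor the coins which raise the value.

\begin{definition}
For a prefix $r$ with $|r|+1\in J$ and a bit $b$, let
\[
w(rb)\:=\:1+\frac{v(rb)-v(r)}{2N}.
\]
\end{definition}

\noindent
The weights are positive, and $w(r0)+w(r1)=2$ by (\ref{eq:value}).

\begin{lemma}
\label{lemma:weights}
If $x\notin L$, then every accepting transcript $a\in A$ satisfies
\[
\frac1N\sum_{j\in J}\frac{1}{w(a[j])}\:\le\:1-\frac{1}{8N^2}.
\]
\end{lemma}
{\bf Proof.}
Let $d_j=v(a[j])-v(a[j-1])$.
The sum $d_1+\cdots+d_\ell$ telescopes to $v(a)-v(a[0])\ge\frac12$.
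By (\ref{eq:value}) we have $d_j\le0$ for $j\notin J$, and $|d_j|\le\frac12$ for
$j\in J$.
In particular $\sum_{j\in J}d_j\ge\frac12$.
For $|z|\le\frac12$ we have
$\frac1{1+z}=1-z+\frac{z^2}{1+z}\le1-z+2z^2$.
Taking $z=d_j/(2N)$ gives
\[
\frac1N\sum_{j\in J}\frac{1}{w(a[j])}
\:\le\:\frac1N\sum_{j\in J}\left(1-\frac{d_j}{2N}+\frac{1}{8N^2}\right)
\:\le\:1-\frac{1}{4N^2}+\frac{1}{8N^2},
\]
which is the stated bound.
\qed

Let $W(p,c)=\prod_{i=1}^m w(p_ic_i)$, so that $\sum_cW(p,c)=2^m$ for every $p$.
By the Cauchy--Schwarz inequality,
\[
\Bigl\|\sum_{c}(-1)^{s\cdot c}\,\phi_{p,c,s}\Bigr\|^2
\:\le\:\Bigl(\sum_cW(p,c)\Bigr)\sum_c\frac{\|\phi_{p,c,s}\|^2}{W(p,c)}
\:=\:2^m\sum_c\frac{\|\phi_{p,c,s}\|^2}{W(p,c)}.
\]
Substituting this in (\ref{eq:accept}) and then using (\ref{eq:heads}), we
obtain
\[
\Pr[\text{accept}\mid u]
\:\le\:\sum_{p,c,s}\frac{\|\phi_{p,c,s}\|^2}{W(p,c)}
\:=\:\sum_{t\in A^m}\mu(t)\prod_{i=1}^m\frac{1}{w(t_i[u_i])}.
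\]
Finally we average over $u$.
The $u_i$ are independent and uniform in $J$, so Lemma~\ref{lemma:weights} gives
\[
\Pr[\text{accept}]
\:\le\:\sum_{t\in A^m}\mu(t)\prod_{i=1}^m
\Biggl(\frac1N\sum_{j\in J}\frac{1}{w(t_i[j])}\Biggr)
\:\le\:\left(1-\frac{1}{8N^2}\right)^{m}
\:\le\:e^{-q(|x|)}\:\le\:2^{-q(|x|)}.
\]
This proves Theorem~\ref{thm:main}.
\qed


\section{Conclusions and Open Problems}
\label{sec:conclusion}

The argument compresses any classical public-coin proof system with perfect
completeness and soundness error $1/2$ into three quantum messages, the last of
which may be taken to be classical.
Its simplicity has a polynomial cost: the number of transcripts is quadratic in
the number of coins, whereas in \cite{Watrous99} it is linear in the number of
classical rounds.

We leave two questions.
First, our proof does not give Liu's two-message theorem \cite{Liu26}, whose
proof uses the structure of the sum-check protocol.
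Is there a two-message compression that treats the classical protocol as a black
box?
Second, can exponentially small error be achieved with a single superposed
transcript, by testing all of its coins at once?


\end{document}
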